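\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Zn}{\mathcal{Z}_n}
\newcommand{\amle}{\hat\theta_n^{(J)}}
\newcommand{\AS}{A\"{\i}t-Sahalia}

\title{A short proof of the asymptotic normality of the approximate\\
maximum likelihood estimator for diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang and Chen [\textit{Ann. Statist.} \textbf{39} (2011) 2820--2851] gave
conditions on the number of terms $J$ and the sampling interval $\delta$ under
which the approximate maximum likelihood estimator (AMLE) built from \AS's
density expansion has the limit law of the full MLE. We give a short proof of
this theorem and of the accompanying convergence rate, with one argument for
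fixed and for vanishing $\delta$. Summation by parts bounds the truncated series
away from zero, and a subsample taken at a bounded lag controls the likelihood
ratio on the whole parameter space. No mixing rate, score equation or preliminary
consistency result is needed. For fixed $\delta$ we recover the published
condition on $J$ when the time unit is such that the series is dominated at
radius one. In other units our condition has $\delta$ divided by the radius.
\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 62M05; secondary 62F12.

\noindent\textit{Key words and phrases.} Approximate likelihood, asymptotic
normality, convergence rate, diffusion process, subsampling.

\section{Introduction}

Diffusion models for prices and interest rates are formulated in continuous time
but fitted to discrete observations, whose likelihood is seldom explicit. \AS{}
(1999, 2002, 2008) expanded the transition density in powers of the sampling
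interval $\delta$. Keeping $J$ terms and maximizing the resulting likelihood
gives the approximate maximum likelihood estimator (AMLE).

The main theorem of Chang and Chen (2011), their Theorem 3, says when the AMLE
from $n$ observations has the same normal limit as the full MLE. It covers fixed
$\delta$ with $J\to\infty$, and fixed $J\ge2$ with $\delta\to0$. The proof expands
the exact and approximate score equations and compares their roots. It rests on
three lemmas, six propositions, a consistency theorem and a rate theorem. It also
uses an exponential covariance bound from \AS{} and Mykland (2004), which is
derived there under a mean-reversion assumption.

Later work has gone in other directions. Li (2013) constructed expansions for
multivariate diffusions. Ogden (2017) showed in general that a small score error
transfers the limit law of the MLE to an approximate MLE, taking the theory of
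the MLE as given. Nguyen (2026) treated exact and approximate MLEs in the
multivariate case for any polynomial decay of $\delta$. That paper uses heat
kernel bounds and a different expansion, and assumes uniform ellipticity and
separate drift and diffusion parameters, so it does not contain the theorem
considered here.

Our proof rests on two observations. The first is that positivity of the partial
sums of the series at one lag $\Delta$ forces all of them to be at least
$1-\delta/\Delta$ at any smaller lag $\delta$. This removes the need for negative
moments. The second concerns the main difficulty. When $\delta\to0$, the curvature
of the average log-likelihood may be as small as $\delta$, so a Taylor expansion
is useful only within $o(\delta)$ of the true parameter, and consistency is not
enough. We write the likelihood ratio as the likelihood ratio of a subsample,
whose lag stays away from zero, times a factor with mean one. The subsample is
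handled by the law of large numbers, and the other factor by Markov's inequality.
The theorem then follows by maximizing a quadratic.

The ingredients are classical. The splitting of a diffusion likelihood into a
skeleton and bridges is familiar from data augmentation [Roberts and Stramer
(2001)]. Applying Markov's inequality to an integrated likelihood ratio goes back
at least to Schwartz (1965), and locating an estimator by a global bound on the
likelihood ratio is the method of Ibragimov and Has'minskii (1981). The final
comparison with a quadratic is as in van der Vaart (1998), Theorem 5.23. The score
error bound and the third-moment check of the martingale central limit theorem
follow Chang and Chen (2011). We have not seen the two observations above used for
this problem.

We work under the conditions of Chang and Chen (2011), together with four
conventions that their proof uses without listing them. Our statement departs from
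theirs in one respect. For fixed $\delta$, their requirement $n\delta^{2J+2}\to0$
depends on the unit of time. We prove the theorem under the unit-free requirement
$n(\delta/R)^{2J+2}\to0$, where $R$ is a radius at which the series is dominated.
This gives their statement when $R\ge1$, which a change of unit always achieves,
but not in a unit in which only $R<1$ is available; see Section~\ref{sec51}.

Section~\ref{sec2} recalls the expansion, and Section~\ref{sec3} states three
propositions on the likelihood. The convergence rate is given in
Section~\ref{sec4} and the limit law in Section~\ref{sec5}. The Appendix contains
the conditions and the remaining proofs.

\section{Transition density approximation}\label{sec2}

Let $X$ be a univariate diffusion,
\[
dX(s)=\mu(X(s);\theta)\,ds+\sigma(X(s);\theta)\,dB(s),\qquad
\theta\in\Theta\subset\mathbb{R}^d,
\]
with transition density $f(x|x_0,\delta;\theta)$ and true parameter $\theta_0$. We
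observe $X_t=X(t\delta)$ for $t=0,\dots,n$. With
$\gamma(x;\theta)=\int^x du/\sigma(u;\theta)$, the process $\gamma(X;\theta)$ has
unit diffusion coefficient and a drift $\mu_Y$ given by
$\mu_Y(\gamma(x;\theta);\theta)=\mu/\sigma-\frac12\partial_x\sigma$. Put
$\lambda_Y=-\frac12(\mu_Y^2+\partial_y\mu_Y)$, $c_0=1$ and, suppressing $\theta$,
\[
c_j(y|y_0)=\frac{j}{(y-y_0)^{j}}\int_{y_0}^y(w-y_0)^{j-1}
\Bigl\{\lambda_Y(w)c_{j-1}(w|y_0)+\tfrac12\partial_w^2c_{j-1}(w|y_0)\Bigr\}\,dw .
\]
From now on $c_j$ is evaluated at $y=\gamma(x;\theta)$ and
$y_0=\gamma(x_0;\theta)$, and is regarded as a function of $(x,x_0,\theta)$. For
$1\le J\le\infty$, \AS's approximation is
\begin{equation}\label{eq:fJ}
f^{(J)}(x|x_0,\delta;\theta)=(2\pi\delta)^{-1/2}e^{A_1+A_2}S_J,\qquad
S_J=\sum_{j=0}^Jc_j\frac{\delta^j}{j!},
\end{equation}
where
\[
A_1=-\log\sigma(x;\theta)-\frac{\{\gamma(x;\theta)-\gamma(x_0;\theta)\}^2}{2\delta},
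\qquad
A_2=\int_{x_0}^x\frac{\mu_Y(\gamma(u;\theta);\theta)}{\sigma(u;\theta)}\,du .
\]
As in Chang and Chen (2011), the full series represents the density:
$f=f^{(\infty)}$. Unless stated otherwise, $A_1$, $A_2$, $c_j$ and $S_J$ are taken
at $(x_0,x)=(X_0,X_1)$.

Write $l_t^{(J)}(\theta)=\log f^{(J)}(X_t|X_{t-1},\delta;\theta)$ and
$\ell_n^{(J)}=\sum_{t=1}^nl_t^{(J)}$. The AMLE $\amle$ is any measurable maximizer
of $\ell_n^{(J)}$ over $\Theta$. For $J=\infty$ we drop the superscript, so that
$\hat\theta_n$ is the full MLE. The Fisher information is
$I(\delta)=-\E\nabla^2l_1(\theta_0)$.

\section{Preliminaries}\label{sec3}

Conditions (A.1)--(A.6) and conventions (B.1)--(B.4) of the Appendix are in force
throughout. They involve two constants $0<\Delta\le R$. We consider the regimes
\begin{align}
&\delta\in(0,\Delta)\text{ is fixed and }n\to\infty,\label{reg1}\\
&\delta\to0\text{ and }n\delta^3\to\infty.\label{reg2}
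\end{align}
In both, $J$ may depend on $n$ in any way. We write $|\cdot|$ for the Euclidean
norm of a vector or array, $\|\cdot\|_p$ for the $L^p$ norm, and $E_d$ for the
identity matrix. The symbols $O_p(1)$ and $o_p(1)$ stand for random variables that
do not depend on the parameter, so every bound in which they appear is uniform
over $\Theta$.

\begin{proposition}\label{prop1}
For each $\Delta'<\Delta$ there is a constant $C$ such that, for all
$\delta\le\Delta'$ and all $J$:
\begin{itemize}
\item[\textup{(a)}] $\bigl\|\sup_\theta|\nabla\log S_\infty|\bigr\|_3\le C\delta$;
\item[\textup{(b)}] $\bigl\|\sup_\theta|\nabla^kl_1|\bigr\|_{3/k}\le C$ for $k=1,2,3$;
\item[\textup{(c)}] $\E\sup_\theta|\nabla l_1-\nabla l_1^{(J)}|\le C(\delta/R)^{J+1}$.
\end{itemize}
\end{proposition}

We use the local parameter $z$ defined by
\[
\theta=\theta_0+\Gamma z,\qquad \Gamma=\{nI(\delta)\}^{-1/2},
\]
and we measure its size both by $|z|$ and by
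$\rho(z)=\sqrt{n\delta}\,|\theta-\theta_0|$. Condition (A.5) gives
$|\Gamma|\le C(n\delta)^{-1/2}$, and hence $\rho(z)\le C|z|$. The range $\Zn$ of
$z$ is compact and convex, and contains any given ball once $n$ is large. Let
\[
\Lambda_n(z)=\ell_n(\theta)-\ell_n(\theta_0),\qquad
\zeta_n=\Gamma\nabla\ell_n(\theta_0).
\]

\begin{proposition}\label{prop2}
In either regime, $\zeta_n\stackrel{d}{\to}N(0,E_d)$ and, for all $z\in\Zn$,
\begin{align}
\bigl|\Lambda_n(z)-\zeta_n'z+\tfrac12|z|^2\bigr|&\le o_p(1)\{|z|^2+\rho(z)^3\},
\label{eq:quad}\\
|\nabla\Lambda_n(z)|&\le O_p(1)(1+|z|)^2.\label{eq:grad}
\end{align}
\end{proposition}

The cubic term makes \eqref{eq:quad} uninformative when $\rho(z)$ is large. The
next bound, which comes from subsampling, covers that range.

\begin{proposition}\label{prop3}
In either regime, there is an $\varepsilon>0$ such that, for all $z\in\Zn$,
\[
\Lambda_n(z)\le O_p(1)-\varepsilon\rho(z)^2+(4d+1)\log(1+|z|).
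\]
\end{proposition}

\section{Consistency}\label{sec4}

Let $\Lambda_n^{(J)}(z)=\ell_n^{(J)}(\theta)-\ell_n^{(J)}(\theta_0)$ and
$e_n=(n\delta)^{-1/2}\sup_\theta|\nabla\ell_n-\nabla\ell_n^{(J)}|$. The mean value
theorem and Proposition~\ref{prop1}(c) give
\begin{equation}\label{eq:err}
|\Lambda_n^{(J)}(z)-\Lambda_n(z)|\le e_n\rho(z),\qquad
e_n=O_p\{(n/\delta)^{1/2}(\delta/R)^{J+1}\}.
\end{equation}
Nothing else about the approximation is needed. The maximizer of $\Lambda_n^{(J)}$
that corresponds to the AMLE is
$\hat z=\sqrt n\,I^{1/2}(\delta)(\amle-\theta_0)$.

\begin{theorem}\label{thm1}
Under \textup{(A.1)--(A.6)} and \textup{(B.1)--(B.4)}, in either of the regimes
\eqref{reg1} and \eqref{reg2},
\[
\amle-\theta_0=O_p\{(n\delta)^{-1/2}+\delta^{-1}(\delta/R)^{J+1}\}.
\]
If $e_n=O_p(1)$, then also $\hat z=O_p(1)$.
\end{theorem}

For fixed $J$ and $\delta\to0$ the rate is $(n\delta)^{-1/2}+\delta^J$, and for
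fixed $\delta$ it is $n^{-1/2}+(\delta/R)^{J+1}$. These are the rates in Theorem 2
of Chang and Chen (2011), subject to the remark on $R$ in Section~\ref{sec51}.
Their Theorem 1 also asserts consistency when only $n\delta\to\infty$. We neither
use nor reprove that assertion.

\section{Asymptotic distribution}\label{sec5}

\begin{theorem}\label{thm2}
Assume \textup{(A.1)--(A.6)} and \textup{(B.1)--(B.4)}. Suppose that either
\begin{itemize}
\item[\textup{(i)}] $\delta\in(0,\Delta)$ is fixed, $n\to\infty$, $J\to\infty$ and
$n(\delta/R)^{2J+2}\to0$; or
\item[\textup{(ii)}] $J\ge2$ is fixed, $\delta\to0$, $n\delta^3\to\infty$ and
$n\delta^{2J+1}\to0$.
\end{itemize}
Then
\[
\sqrt n\,I^{1/2}(\delta)(\amle-\theta_0)\stackrel{d}{\to}N(0,E_d)
\quad\text{and}\quad
\sqrt n\,I^{1/2}(\delta)(\amle-\hat\theta_n)\stackrel{p}{\to}0 .
\]
\end{theorem}

\begin{proof}
In both cases $e_n=o_p(1)$ by \eqref{eq:err}, so $\hat z=O_p(1)$ by
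Theorem~\ref{thm1}. Also $\zeta_n=O_p(1)$, so $\zeta_n\in\Zn$ with probability
tending to one. On that event, \eqref{eq:quad} and \eqref{eq:err} give
\[
0\le\Lambda_n^{(J)}(\hat z)-\Lambda_n^{(J)}(\zeta_n)
=-\tfrac12|\hat z-\zeta_n|^2+o_p(1).
\]
Thus $\hat z=\zeta_n+o_p(1)$, and Proposition~\ref{prop2} gives the first
assertion. The same argument with $J=\infty$ and $e_n=0$ applies to
$\hat\theta_n$. Subtracting the two results gives the second assertion.
\end{proof}

\subsection{Fixed $\delta$, $J\to\infty$}\label{sec51}

Case (i) contains Theorem 3(i) of Chang and Chen (2011) whenever (A.4) holds with
some $R\ge1$. Taking $R$ as the unit of time replaces $\delta$ by $\delta/R$ and
$c_j$ by $R^jc_j$, and changes neither the data nor the estimators. So for every
model that meets the conditions, the published statement holds verbatim in a
suitable unit.

If the unit is such that (A.4) holds only for $R<1$, our requirement is stronger
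than $n\delta^{2J+2}\to0$, and we do not prove the published statement. The
difference arises in their Proposition 4, which asserts a score error
$C\delta^{J+1}$ with $C$ free of $J$. The tail estimate that (A.4) supplies is
$C(\delta/R)^{J+1}$, and the factor $R$ cannot in general be omitted from the
truncation error. For example, if $dX=-\kappa X\,ds+dB$, then at $x=x_0=0$,
\[
S_\infty=\{2\kappa\delta/(1-e^{-2\kappa\delta})\}^{1/2}.
\]
This power series in $\delta$ has radius of convergence $\pi/\kappa$. For
$\kappa>\pi$, therefore, $S_\infty-S_J$ is not $O(\delta^{J+1})$ uniformly in $J$.
The example violates (A.6), so it explains the role of $R$ but is not a
counterexample to their theorem.

\subsection{Fixed $J$, $\delta\to0$}

Case (ii) is Theorem 3(ii) of Chang and Chen (2011), with the same requirements on
$n$, $\delta$ and $J$. The value of $R$ plays no role here. As in their theorem,
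the drift and the diffusion coefficient may share parameters, and $I(\delta)$ may
have a singular limit.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}
\renewcommand{\theequation}{P.\arabic{equation}}

The conditions are numbered as in Chang and Chen (2011), whose formulation is the
case $R=\Delta$.

\medskip
\noindent(A.1) The set $\Theta$ is compact with $\theta_0$ in its interior, and
Assumptions 1--3 of \AS{} (2002) hold for every $\theta$. We use only the following
consequences. The coefficients are smooth in $x$ and, with their $x$-derivatives,
three times continuously differentiable in $\theta$. Also $\sigma>0$, and the
solution is a nonexplosive Markov process with a positive transition density.

\smallskip
\noindent(A.2) For each $\delta>0$, the equation $\E\nabla l_1(\theta)=0$ has
$\theta_0$ as its only solution in $\Theta$.

\smallskip
\noindent(A.3) $\sup_{\delta\le\Delta}\E\sup_\theta|\nabla^kA_i|^3<\infty$ for
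$i=1,2$ and $k=1,2,3$.

\smallskip
\noindent(A.4) The variables
$M_q=\sup_\theta\sum_{j\ge0}|\nabla^qc_j|R^j/j!$ satisfy
$\sup_{\delta\le\Delta}\E M_q^{\nu_q}<\infty$ for $q=0,1,2,3$, with some
$\nu_0,\nu_1,\nu_2>3$ and $\nu_3>1$.

\smallskip
\noindent(A.5) Each $I(\delta)$ is invertible, and $\delta I^{-1}(\delta)$ stays
bounded as $\delta\to0$.

\smallskip
\noindent(A.6) For $1\le J\le\infty$ and $\delta\le\Delta$, almost surely $S_J>0$
on $\Theta$.

\medskip
The following conventions are not in the list of Chang and Chen (2011), but are
used by them at the places indicated.

\medskip
\noindent(B.1) The process is stationary, with marginal law $\pi$ (the ergodic
theorem in the proof of their Proposition 6).

\smallskip
\noindent(B.2) The set $\Theta$ is convex (the mean value theorem in the proof of
their Proposition 5).

\smallskip
\noindent(B.3) $f=f^{(\infty)}$ for $\delta<\Delta$ (their equation (2.8)).

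\smallskip
\noindent(B.4) The identity $\int f\,dx=1$ may be differentiated twice in $\theta$
under the integral sign (the proof of their Proposition 6 and their Section 6.3,
at $\theta_0$). Away from $\theta_0$ we use only the first derivative, and only to
deduce identifiability from (A.2).

\medskip
They state (A.6) as $S_J\ne0$, in order that the log-likelihoods exist. We read it
as positivity, because the AMLE is defined through $\log S_J$. Their small-ball
condition (A.7) is then unnecessary. The other possible reading is treated after
the proof of Proposition~\ref{prop1}.

Three classical results are quoted.
\begin{itemize}
\item \emph{Doob's theorem} [Kulik and Scheutzow (2015), Theorem 1]. If a Markov
process on an interval has an invariant probability $\pi$ and mutually equivalent
transition laws $P_s(x,\cdot)$, then $\|P_s(x,\cdot)-\pi\|_{TV}$ decreases to zero
for every $x$.
\item \emph{Burkholder's (1966) inequality.} For martingale differences $\xi_t$ and
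$1<p<\infty$, the norms $\|\sum\xi_t\|_p$ and $\|(\sum\xi_t^2)^{1/2}\|_p$ are
comparable, with constants that depend only on $p$.
\item \emph{The martingale central limit theorem} [McLeish (1974), Theorem 2.3]. If
a martingale difference array satisfies $\|\max_t|\xi_{nt}|\|_2\to0$ and
$\sum_t\xi_{nt}^2\stackrel{p}{\to}1$, then
$\sum_t\xi_{nt}\stackrel{d}{\to}N(0,1)$.
\end{itemize}

We begin with two elementary lemmas.

\begin{lemma}\label{lem1}
Let $T=T_n\to\infty$ and $\tau=\tau_n\ge\tau_*>0$. For each $n$, let
$\eta_1,\dots,\eta_T$ be the values of one functional on the path segments over
$[0,\tau],\dots,[(T-1)\tau,T\tau]$. If $\sup_n\|\eta_1\|_{3/2}<\infty$, then
$T^{-1}\sum_j\eta_j-\E\eta_1\stackrel{p}{\to}0$.
\end{lemma}

\begin{proof}
Truncating at $\pm b$ changes the centered average by at most $Cb^{-1/2}$ in
$L^1$, so we may assume $|\eta_j|\le b$. By Doob's theorem,
$\beta(s)=\int\|P_s(x,\cdot)-\pi\|_{TV}\,\pi(dx)$ decreases to zero. The Markov
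property gives
$|\operatorname{cov}(\eta_i,\eta_j)|\le2b^2\beta((j-i-1)\tau_*)$ for $i<j$. Hence
the variance of the average tends to zero.
\end{proof}

\begin{lemma}\label{lem2}
Let $V_n$ be a random $C^1$ function on a compact convex set
$\Zn\subset\mathbb{R}^d$ that contains the unit ball. Suppose that, for all
$z\in\Zn$, $\E e^{V_n(z)}\le1$ and $|\nabla V_n(z)|\le G_n(1+|z|)^2$, where
$G_n=O_p(1)$. Then $V_n(z)\le O_p(1)+(4d+1)\log(1+|z|)$ for all $z\in\Zn$.
\end{lemma}

\begin{proof}
The integral $Q_n=\int_{\Zn}e^{V_n(x)}(1+|x|)^{-d-1}dx$ has bounded mean, so it is
$O_p(1)$. Fix $z$ and put $p=1+|z|$. By convexity, $\Zn$ contains the ball of
radius $p^{-3}$ centered at $(1-p^{-3})z$. Each point $x$ of this ball has
$|x-z|\le p^{-2}$ and $1+|x|\le2p$, so $V_n(x)\ge V_n(z)-4G_n$. If $\omega_d$ is
the volume of the unit ball, it follows that
\[
Q_n\ge\omega_d\,p^{-3d}(2p)^{-d-1}e^{V_n(z)-4G_n}.
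\]
Taking logarithms proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop1}]
Let $b_k=\sum_{j\le k}c_j\Delta^j/j!$ and $r=\delta/\Delta$. The law of
$(X(0),X(s))$ is equivalent to Lebesgue measure for every $s>0$, so its null sets
do not depend on the lag. Thus (A.6) shows that, almost surely, $b_k>0$ for all
$k$ and $\theta$. Since $b_0=1$, summation by parts gives
\begin{equation}\label{eq:abel}
S_J=(1-r)\sum_{k=0}^{J-1}b_kr^k+b_Jr^J\ge1-r\ge1-\Delta'/\Delta .
\end{equation}
Letting $J\to\infty$ gives the same lower bound for $S_\infty$.

By (A.4), the series may be differentiated term by term, and
\[
|\nabla^qS_J|\le(\delta/R)M_q\quad(1\le q\le3),\qquad
|\nabla^q(S_\infty-S_J)|\le(\delta/R)^{J+1}M_q\quad(q=0,1).
\]
In view of \eqref{eq:abel}, the first three derivatives of $\log S_\infty$ are
bounded by $C\delta$ times
\[
M_1,\qquad M_2+M_1^2,\qquad M_3+M_1M_2+M_1^3 .
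\]
These are bounded in $L^3$, $L^{3/2}$ and $L^1$, respectively. This proves (a),
and with (A.3) it proves (b). Finally,
\[
\nabla l_1-\nabla l_1^{(J)}=\frac{\nabla(S_\infty-S_J)}{S_\infty}
-\frac{(S_\infty-S_J)\nabla S_J}{S_\infty S_J}
\]
is at most $C(\delta/R)^{J+1}(M_1+M_0M_1)$ in norm, which proves (c).
\end{proof}

\noindent\emph{Remark.} One could instead assume only $S_J\neq0$ and use
$\log|S_J|$ in the likelihood. Then one needs (A.7) in the form that yields Lemma
2 of Chang and Chen (2011): for each $\beta>1$ and all small $\delta$,
$\mathbb{P}(\inf_\theta|S_J|<\eta^{1/\beta})<\eta$ for all $J$ and all $\eta>0$.
This bounds any given negative moment of $\inf_\theta|S_J|$ for small $\delta$.
The exponents in (A.4) exceed those used above, so H\"older's inequality can
replace \eqref{eq:abel}. Proposition~\ref{prop1}, and with it everything else,
then holds for small $\delta$.

\medskip
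For the next two proofs we divide the sample into blocks. In regime \eqref{reg1}
put $\tau_0=\delta$ and $\mathcal L=\{\delta\}$. In regime \eqref{reg2} use (A.5)
to fix $\tau_0<\Delta$ such that the eigenvalues of $I(\tau)$ are bounded away
from zero on $\mathcal L=[\tau_0/2,\tau_0]$. Set
\[
m=\lfloor\tau_0/\delta\rfloor,\qquad \tau=m\delta,\qquad T=\lfloor n/m\rfloor .
\]
For large $n$ we have $\tau\in\mathcal L$, $m\asymp\delta^{-1}$ and
$T\asymp n\delta$.

\begin{proof}[Proof of Proposition~\ref{prop2}]
Let $s_t=\nabla l_t(\theta_0)$. By (B.4) and Proposition~\ref{prop1}(b), $s_t$ and
$\nabla^2l_t(\theta_0)+s_ts_t'$ are martingale differences, bounded in $L^3$ and
$L^{3/2}$, respectively. In particular $\E s_ts_t'=I(\delta)$. We first show that
\begin{equation}\label{eq:var}
\Gamma\Bigl(\sum_{t=1}^ns_ts_t'\Bigr)\Gamma\stackrel{p}{\to}E_d .
\end{equation}
Fix a unit vector $a$ and put $u=I^{-1/2}(\delta)a$. Then $\E(u's_t)^2=1$ and
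$|u|^2\le Cm$, and it suffices to show that
$n^{-1}\sum_t(u's_t)^2\stackrel{p}{\to}1$. The terms with $t>Tm$ contribute a mean
of at most $m/n\to0$. So, by Lemma~\ref{lem1}, it is enough that
\[
\eta_1=\frac1m\sum_{t=1}^m(u's_t)^2\quad\text{is bounded in }L^{3/2}.
\]
In regime \eqref{reg1} this is immediate.

In regime \eqref{reg2}, let $g=\nabla\log\sigma(\cdot\,;\theta_0)$ and
$Z_\delta=\delta^{-1/2}\{\gamma(X_1;\theta_0)-\gamma(X_0;\theta_0)\}$. At
$\theta_0$,
\[
\nabla A_1=Z_\delta^2\,\bar g-g(X_1),
\]
where $\bar g$ is the average of $g$ between $X_0$ and $X_1$ with respect to
$dx/\sigma(x;\theta_0)$. As $\delta\to0$, continuity of the paths gives
$Z_\delta-B(\delta)/\sqrt\delta\to0$, $\bar g\to g(X_0)$ and $\nabla A_2\to0$.
With Proposition~\ref{prop1}(a), this shows that $s_1$ converges in law to
$(Z^2-1)g(X_0)$, where $Z$ is standard normal and independent of $X_0$. Since
$s_1$ is bounded in $L^3$, $I(\delta)\to I(0)=2\E\,g(X_0)g(X_0)'$.

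Write $u=v+w$, with $v$ in the kernel of $I(0)$ and $w$ orthogonal to that kernel.
Then $v'g\equiv0$, so $v'\nabla A_1=0$. The terms $A_2$ telescope over a block to
the value of $A_2$ at $(X(0),X(\tau))$. Hence (A.3) at lag $\tau$ and
Proposition~\ref{prop1}(a) give
$\|\sum_{t\le m}v's_t\|_3\le C(1+m\delta)|v|\le C\sqrt m$. By Burkholder's
inequality,
\begin{equation}\label{eq:weak}
\Bigl\|\frac1m\sum_{t=1}^m(v's_t)^2\Bigr\|_{3/2}\le C .
\end{equation}
In particular $\|v's_1\|_2\le C$, so $w'I(\delta)w=\|u's_1-v's_1\|_2^2\le C$. As
$I(\delta)\to I(0)$, and $I(0)$ is positive definite on the complement of its
kernel, we get $|w|\le C$. Therefore \eqref{eq:weak} also holds with $w$ in place
of $v$. This bounds $\eta_1$ and proves \eqref{eq:var}.

Next, $\sum_t\E|\Gamma s_t|^3\le C(n\delta^3)^{-1/2}\to0$. With \eqref{eq:var}, the
martingale central limit theorem applied to $a'\Gamma s_t$ gives
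$\zeta_n\stackrel{d}{\to}N(0,E_d)$. Burkholder's inequality with $p=3/2$ gives
$\nabla^2\ell_n(\theta_0)+\sum_ts_ts_t'=O_p(n^{2/3})$, so
\[
\nabla^2\Lambda_n(0)=\Gamma\nabla^2\ell_n(\theta_0)\Gamma
=-E_d+o_p(1)+O_p\{(n\delta^3)^{-1/3}\}=-E_d+o_p(1).
\]
Finally, $\sup_\theta|\nabla^3\ell_n|=O_p(n)$ by Proposition~\ref{prop1}(b). The
remainders in the second-order expansion of $\Lambda_n$ and the first-order
expansion of $\nabla\Lambda_n$ at zero are therefore at most
\[
O_p(n)|\theta-\theta_0|^3\le o_p(1)\rho(z)^3\quad\text{and}\quad
O_p(n)|\Gamma|\,|\theta-\theta_0|^2\le o_p(1)\rho(z)^2,
\]
because $n\delta^3\to\infty$. This proves \eqref{eq:quad} and \eqref{eq:grad}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop3}]
Write $f_\theta$ for the transition density at lag $\tau$, and put
$h=\theta-\theta_0$. The subsample $X_0,X_m,\dots,X_{Tm}$ has log-likelihood ratio
\[
L(\theta)=\sum_{j=1}^T\log\frac{f_\theta}{f_{\theta_0}}(X_{jm}|X_{(j-1)m}),
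\]
whose mean is $-TK_\tau(\theta)$, where
\[
K_\tau(\theta)=\iint\Bigl\{f_{\theta_0}\log\frac{f_{\theta_0}}{f_\theta}
-f_{\theta_0}+f_\theta\Bigr\}\,dx\,\pi(dx_0).
\]
We claim that, for some $\varepsilon_1>0$,
\begin{equation}\label{eq:KL}
K_\tau(\theta)\ge\varepsilon_1|h|^2\qquad\text{on }\mathcal L\times\Theta .
\end{equation}
For small $|h|$ this follows from
$K_\tau(\theta)\ge\frac12h'I(\tau)h-C|h|^3$, which holds by
Proposition~\ref{prop1}(b). The integrand of $K_\tau$ is nonnegative and, by
\eqref{eq:fJ} and (A.4), continuous in $(\tau,\theta)$ for almost every $(x_0,x)$.
So $K_\tau(\theta)$ is lower semicontinuous by Fatou's lemma. If it vanishes, then
$f_\theta=f_{\theta_0}$ almost everywhere. In that case
$\E\nabla\log f_\theta=\E\int\nabla f_\theta\,dx=0$, and (A.2) gives
$\theta=\theta_0$. Compactness now yields \eqref{eq:KL}.

The centered sum $D=L+TK_\tau$ vanishes at $\theta_0$. Its gradient there is a sum
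of martingale differences, hence $O_p(\sqrt T)$. By Proposition~\ref{prop1}(b) and
Lemma~\ref{lem1}, $T^{-1}\nabla^2D$ is $o_p(1)$ at each $\theta$ and has Lipschitz
constant $O_p(1)$. It is therefore $o_p(1)$ uniformly on the compact set $\Theta$.
By Taylor's formula, \eqref{eq:KL} and $T\asymp n\delta$, there is an
$\varepsilon>0$ with
\begin{equation}\label{eq:sub}
L(\theta)\le O_p(\sqrt T)|h|-\{\varepsilon_1-o_p(1)\}T|h|^2
\le O_p(1)-\varepsilon\rho(z)^2 .
\end{equation}
Also $|\nabla L(\theta)|\le O_p(\sqrt T)+O_p(T)|h|$, so that
$|\Gamma\nabla L(\theta)|\le O_p(1)(1+|z|)$.

Now put $V_n(z)=\Lambda_n(z)-L(\theta)$. The last bound and \eqref{eq:grad} show
that $V_n$ satisfies the gradient condition of Lemma~\ref{lem2}. Let $\E_\theta$
refer to the process that starts from $\pi$ and evolves under $\theta$. The
likelihood ratio of the whole sample is $e^{\Lambda_n(z)}$. By the
Chapman--Kolmogorov equations, that of the subsample is $e^{L(\theta)}$. Hence
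\[
\E\,e^{V_n(z)}=\E_\theta\,e^{-L(\theta)}=1 .
\]
Lemma~\ref{lem2} gives $V_n(z)\le O_p(1)+(4d+1)\log(1+|z|)$. Adding \eqref{eq:sub}
proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Put $\hat\rho=\rho(\hat z)$. Since
$\Lambda_n^{(J)}(\hat z)\ge\Lambda_n^{(J)}(0)=0$, \eqref{eq:err} gives
$\Lambda_n(\hat z)\ge-e_n\hat\rho$. Inserting this in \eqref{eq:quad} and in
Proposition~\ref{prop3}, we obtain
\begin{align}
|\hat z|^2&\le O_p(1)(1+e_n\hat\rho+\hat\rho^3),\label{eq:one}\\
\varepsilon\hat\rho^2&\le O_p(1)+e_n\hat\rho+(4d+1)\log(1+|\hat z|).\label{eq:two}
\end{align}
By \eqref{eq:one}, $1+|\hat z|\le O_p(1)(1+e_n+\hat\rho)^2$, so
$\log(1+|\hat z|)\le O_p(1)+2(e_n+\hat\rho)$. Then \eqref{eq:two} gives
$\hat\rho^2\le O_p(1)(1+e_n)(1+\hat\rho)$, and hence $\hat\rho\le O_p(1)(1+e_n)$.
Dividing by $\sqrt{n\delta}$ and using \eqref{eq:err} gives the rate. If
$e_n=O_p(1)$, then $\hat\rho=O_p(1)$, and \eqref{eq:one} gives $\hat z=O_p(1)$.
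\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

\AS, Y. (1999). Transition densities for interest rate and other nonlinear
diffusions. \textit{J. Finance} \textbf{54} 1361--1395.

\AS, Y. (2002). Maximum likelihood estimation of discretely sampled diffusions: A
closed-form approximation approach. \textit{Econometrica} \textbf{70} 223--262.

\AS, Y. (2008). Closed-form likelihood expansions for multivariate diffusions.
\textit{Ann. Statist.} \textbf{36} 906--937.

\AS, Y. and Mykland, P. A. (2004). Estimators of diffusions with randomly spaced
discrete observations: A general theory. \textit{Ann. Statist.} \textbf{32}
2186--2222.

Burkholder, D. L. (1966). Martingale transforms. \textit{Ann. Math. Statist.}
\textbf{37} 1494--1504.

Chang, J. and Chen, S. X. (2011). On the approximate maximum likelihood estimation
for diffusion processes. \textit{Ann. Statist.} \textbf{39} 2820--2851.
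arXiv:1203.2004.

Ibragimov, I. A. and Has'minskii, R. Z. (1981). \textit{Statistical Estimation:
Asymptotic Theory}. Springer, New York.

Kulik, A. and Scheutzow, M. (2015). A coupling approach to Doob's theorem.
\textit{Rend. Lincei Mat. Appl.} \textbf{26} 83--92. arXiv:1407.8353.

Li, C. (2013). Maximum-likelihood estimation for diffusion processes via
closed-form density expansions. \textit{Ann. Statist.} \textbf{41} 1350--1380.

McLeish, D. L. (1974). Dependent central limit theorems and invariance principles.
\textit{Ann. Probab.} \textbf{2} 620--628.

Nguyen, D. (2026). Exact and approximate maximum likelihood estimation for
multivariate diffusions under high-frequency sampling. arXiv:2611.22675.

Ogden, H. (2017). On asymptotic validity of naive inference with an approximate
likelihood. \textit{Biometrika} \textbf{104} 153--164.

Roberts, G. O. and Stramer, O. (2001). On inference for partially observed
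nonlinear diffusion models using the Metropolis--Hastings algorithm.
\textit{Biometrika} \textbf{88} 603--621.

Schwartz, L. (1965). On Bayes procedures. \textit{Z. Wahrsch. Verw. Gebiete}
\textbf{4} 10--26.

van der Vaart, A. W. (1998). \textit{Asymptotic Statistics}. Cambridge Univ. Press,
Cambridge.

\endgroup
\end{document}
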